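# Optimality of Myopic Sensing over Correlated Channels in Opportunistic Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies opportunistic spectrum access when the channels are statistically dependent. A user senses $k$ of $N$ two-state channels in each slot, subject to false alarms. Existing optimality theorems for myopic sensing assume independent channels, and it has remained open whether the policy has any guarantee when they are correlated. We consider a joint Markov model, possibly with a hidden common environment, that is symmetric in the channels and satisfies a persistence condition. Under a bound on the false alarm probability, we prove that the myopic policy is round robin and is optimal for every $N$, $k$ and horizon. It maximizes the number of successes in the stochastic order, and hence also the discounted and average rewards. The model covers Erlang loss systems, hopping interferers, common fading and mean-field interaction. For independent channels our conditions reduce to the known ones. We also treat two-sided errors for $k=1$, and show that neither persistence nor the error bound can be dropped.

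**Index Terms.** Opportunistic spectrum access, correlated channels, POMDP, myopic policy, round robin, stochastic order.

## I. Introduction

A controller faces $N$ binary processes whose joint state is a Markov chain that it cannot influence. In every slot it picks $k$ of them. A picked process in state 1 pays one unit unless a sensing error occurs, and the payments are all that the controller observes. The goal is to collect as much as possible. This is a partially observed Markov decision process (POMDP) whose belief state is a distribution on $2^N$ configurations [1]. For independent processes it reduces to a restless bandit with $N$ scalar beliefs. For dependent processes there is no such reduction.

In opportunistic spectrum access, the processes are channels, state 1 means idle or "good", and a payment is an acknowledged packet. Dependence is common in this setting. Primary calls draw on a shared pool of channels, an interferer that leaves one channel appears on another, and load or fading affects many channels together.

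The independent case has been studied extensively; see the survey [10]. For identical channels, [2] showed that myopic sensing has a round robin structure and is optimal for $N=2$. For positively correlated transitions, optimality was extended to all $N$ in [3] and to all $k$ in [4]. A limit on the number of channels used was added in [5], and multi-state channels were treated in [8]. With false alarms, [6] proved optimality for $N=2$ under a bound on the error probability and conjectured it for larger $N$. The case of general $N$ and $k$ under that bound was obtained in [7]. All of these results assume independence.

For dependent arms whose states never change, there are the classical theorems of Feldman [11] and Rodman [12]. For correlated Markov channels, Wang, Liu, Gomes and Krishnamachari [9] point out that the myopic policy has no performance guarantee and that the Whittle index is not defined. They solve one cyclic activation pattern, in which the state can be tracked exactly, and otherwise turn to reinforcement learning.

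Our contribution is an exact solution for symmetric correlated channels under a persistence condition. Informally, the condition says that a good channel and a bad channel are more likely to keep their states than to trade them. It holds, for example, for every symmetric continuous-time model in which channels change one at a time, whatever the interaction between them. Table I places the results next to earlier ones.

**Table I. Summary of results**

| Channels | Sensing | Criterion | Reference |
|---|---|---|---|
| independent | perfect, any $k$ | expected reward | [3], [4] |
| independent | false alarms, any $k$ | expected reward | [7] |
| **dependent** | false alarms, any $k$ | stochastic order | Theorem 1 |
| **dependent** | two-sided errors, $k=1$ | stochastic order | Theorem 2 |

The proof uses the technique of [3]–[5], in which the value of a list policy is shown to satisfy a swap inequality and a rotation inequality together (see [5, Lemma 3]). Those papers state the inequalities for vectors of marginal beliefs, which are not a sufficient statistic here. We state them for the true channel states, on which [6] also conditions in the case $N=2$. We then add a three-term inequality that makes the system closed under false alarms. The treatment of state transitions uses the composition argument for arrangement-increasing functions of Hollander, Proschan and Sethuraman [13].

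Section II gives the model. Section III proves the finite horizon result and works out special cases. Section IV treats the infinite horizon, and Section V treats two-sided errors. Section VI discusses the assumptions, and Section VII concludes.

## II. Problem Formulation and Preliminaries

### A. Problem formulation

Fix $1\le k<N$. Let $X(t)\in\{0,1\}^N$ be the channel states in slot $t$, and let $\Theta(t)$ be a hidden environment with countably many values. The pair $(\Theta(t),X(t))$ is a Markov chain with transition probabilities $P(\theta,x;\theta',y)$ and initial law $\nu$. The environment may be trivial. It may also contain the time index, so time-varying models are included.

In slot $t$ the user senses $k$ channels. Each sensed channel $i$ independently returns an ACK with probability $\bar\epsilon X_i(t)$ and a NACK otherwise. Here $\epsilon\in[0,1)$ is the false alarm probability and $\bar\epsilon=1-\epsilon$. This is the observation model of [6], [7].

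A policy chooses the channels from past actions and observations, possibly at random. Let $R_t$ be the number of ACKs in slot $t$, and let $C_T=R_1+\dots+R_T$, with $C_0=0$. The finite horizon problem is

$$\textbf{(P1):}\qquad \max_\pi\ \mathbb E^\pi[g(C_T)],$$

where $g$ is bounded and nondecreasing. A policy that solves (P1) for every such $g$ maximizes $C_T$ in the stochastic order.

### B. Conditions on the channel model

For a permutation $\sigma$, write $x^\sigma=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. Write $x^{ij}$ for $x$ with coordinates $i$ and $j$ exchanged.

**Definition 1.** A function $Z\ge0$ on $\{0,1\}^N$ is *ordered* if $Z(x)\ge Z(x^{ij})$ whenever $i<j$, $x_i=1$ and $x_j=0$. It is *balanced* if $\epsilon Z(x)\le Z(x^{ij})$ for all $x,i,j$.

We impose the following conditions for all $\theta,\theta'$.

- **(A1) Symmetry.** $P(\theta,x^\sigma;\theta',y^\sigma)=P(\theta,x;\theta',y)$ for all $x,y,\sigma$.
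- **(A2) Persistence.** $P(\theta,x;\theta',y)\ge P(\theta,x;\theta',y^{ij})$ whenever $x_i=y_i=1$ and $x_j=y_j=0$.
- **(A3) Error bound.** $P(\theta,x;\theta',\cdot)$ is balanced for every $x$.
- **(A4) Initial law.** $\nu(\theta,\cdot)$ is ordered and balanced.

Under perfect sensing every function $Z\ge 0$ is balanced, so (A3) is void. Condition (A4) holds for any initial law invariant under permutations of the channels. By (A1), this includes the stationary law whenever it is unique.

### C. The myopic sensing policy

We keep the channels in a list, initially $(1,\dots,N)$. After every slot the list is rebuilt as

$$\text{(ACKed channels, unsensed channels, NACKed channels)},\tag{1}$$

with each group keeping its previous order. The policy $\pi^g$ always senses the first $k$ channels of the list. For $k=1$ it stays after an ACK and moves to the next channel in cyclic order after a NACK. It uses no knowledge of $P$.

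Rule (1) also defines a list under any other policy. We write $Y(t)$ for $X(t)$ read in the order of the current list.

## III. Finite Horizon

### A. Optimality of myopic sensing

**Theorem 1 (Optimality of Myopic Sensing).** *Under (A1)–(A4), the policy $\pi^g$ is myopic, that is, it always senses $k$ channels with the highest conditional probabilities of being good. It solves (P1) for every $T$ and $g$. In particular,*

$$\mathbb P^{\pi^g}(C_T\ge c)\ \ge\ \mathbb P^{\pi}(C_T\ge c)\qquad\text{for all } T,\ c \text{ and } \pi .$$

*This remains true if $\pi$ may observe $\Theta(1),\dots,\Theta(t)$ before acting in slot $t$.*

The proof needs some notation and six lemmas. We treat state vectors as binary words. The symbols $u,v,w,\alpha,\beta$ denote possibly empty words, $a,b$ denote letters, and $1^n$ is a run of $n$ ones. Every word used as an argument of a function has length $N$.

Let $f(c,x)$ be a function of a counter $c\in\{0,1,\dots\}$ and a word $x$. For a set $A$ of $k$ positions, sense the letters of $x$ in $A$, and define

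$$B_Af(c,x)=\mathbb E\,f(c+n,\ 1^n\,w\,\alpha).$$

Here $n$ is the random number of ACKs, $w$ is the subword of unsensed letters, and $\alpha$ is the subword of NACKed letters. Thus $1^nw\alpha$ is $x$ rearranged by (1). Put $B=B_{\{1,\dots,k\}}$, and define recursively

$$
\begin{aligned}
W_{T+1}(\theta,c,x)&=g(c),\\
U_t(\theta,c,x)&=\sum_{\theta',y}P(\theta,x;\theta',y)\,W_{t+1}(\theta',c,y),\\
W_t(\theta,\cdot,\cdot)&=B\,U_t(\theta,\cdot,\cdot).
\end{aligned}\tag{2}
$$

**Remark 1.** $W_t(\theta,c,x)$ is the expectation of $g(C_T)$ when $\pi^g$ is used from slot $t$, given $\Theta(t)=\theta$, $C_{t-1}=c$ and $Y(t)=x$. Its argument is the true state and not a belief.

**Definition 2.** Let $\mathcal C$ be the class of bounded functions $f$ such that, for all $c,x,u,v$,

$$
\begin{aligned}
\text{(C0)}\quad& f(c+1,x)\ge f(c,x),\\
\text{(C1)}\quad& f(c,u10v)\ge f(c,u01v),\\
\text{(C2)}\quad& f(c+1,0v)\ge f(c,v0),\\
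\text{(C3)}\quad& \bar\epsilon f(c+1,u10v)+\epsilon f(c,u0v1)\ge f(c,u1v0).
\end{aligned}
$$

The class $\mathcal C$ is a convex cone. The first lemma shows that (C2) and (C3) extend to arbitrary letters, which is why they survive state transitions.

**Lemma 1 (Rearrangement).** *Let $f\in\mathcal C$.*

*(i) The value of $f$ does not decrease when a 1 is moved left, a 0 is moved right, or a 0 is exchanged with a later 1.*

*(ii) $f(c+1,uavw)\ge f(c,uvaw)$ for every letter $a$.*

*(iii) $\bar\epsilon f(c+1,uabvw)+\epsilon f(c,ubvaw)\ge f(c,uavbw)$ for all letters $a,b$.*

*Proof.* Each move in (i) is a sequence of replacements of $01$ by $10$, so (C1) applies.

For $a=1$, (ii) follows from (i) and (C0). For $a=0$, (i) and (C2) give

$$f(c+1,u0vw)\ge f(c+1,0uvw)\ge f(c,uvw0)\ge f(c,uv0w).$$

For (iii), first let $(a,b)=(1,0)$. By (i), $f(c,u0v1w)\ge f(c,u0vw1)$ and $f(c,u1vw0)\ge f(c,u1v0w)$. Now apply (C3) with $vw$ in place of $v$. In the other cases $a\le b$. Then both values of $f$ on the left are at least the right side, the first by (ii) and the second by (i). ∎

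**Lemma 2 (Transition).** *Suppose that the functions $h(\theta',\cdot,\cdot)$ are uniformly bounded and belong to $\mathcal C$. Then for each $\theta$, so does*

$$f(c,x)=\sum_{\theta',y}P(\theta,x;\theta',y)\,h(\theta',c,y).$$

*Proof.* (C0) is immediate. By (A1), for every $\sigma$,

$$f(c,x^\sigma)=\sum_{\theta',y}P(\theta,x;\theta',y)\,h(\theta',c,y^\sigma).\tag{3}$$

Each instance of (C2) or (C3) compares values of $f$ at fixed rearrangements of one word $x$. By Lemma 1(ii) and (iii), $h$ satisfies the same inequality at the same rearrangements of *every* word $y$. Averaging with (3) proves (C2) and (C3).

For (C1), let $j=i+1$, $x_i=1$ and $x_j=0$. Pairing $y$ with $y^{ij}$ in (3) gives

$$f(c,x)-f(c,x^{ij})=\sum_{\theta'}\ \sum_{y:\,y_i=1,\,y_j=0}\big[P(\theta,x;\theta',y)-P(\theta,x;\theta',y^{ij})\big]\big[h(\theta',c,y)-h(\theta',c,y^{ij})\big].$$

The first factor is nonnegative by (A2), and the second by (C1). ∎

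The next three lemmas are proved in the Appendix.

**Lemma 3 (Exchange).** *Let $f\in\mathcal C$, $j\in A$, $j+1\notin A$, $x_j=1$ and $x_{j+1}=0$. Then $B_Af(c,x)\ge B_Af(c,x^{j,j+1})$.*

**Lemma 4 (Sensing).** *If $f\in\mathcal C$, then $Bf\in\mathcal C$.*

Fix any policy, and allow it to observe the environment. Let $\mathcal F_t$ be generated by its random seed, by $\Theta(1),\dots,\Theta(t)$, and by the actions and observations before slot $t$. Let $Z_t$ be the conditional law of $Y(t)$ given $\mathcal F_t$.

**Lemma 5 (Ordered beliefs).** *Under every policy, $Z_t$ is ordered and balanced for all $t$.*

**Lemma 6 (One-step deviation).** *If $Z$ is ordered and $f\in\mathcal C$, then for every set $A$ of $k$ positions,*

$$\sum_xZ(x)\,B_Af(c,x)\le\sum_xZ(x)\,Bf(c,x).$$

*Proof.* If $A\ne\{1,\dots,k\}$, there is a $j\notin A$ with $j+1\in A$. Let $A'$ be $A$ with $j+1$ replaced by $j$, and write $x'=x^{j,j+1}$. Sensing $x$ at $A$ and sensing $x'$ at $A'$ involve the same sensed subword and the same unsensed subword. Hence $B_Af(c,x)=B_{A'}f(c,x')$, and

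$$\sum_xZ(x)\big[B_{A'}f(c,x)-B_Af(c,x)\big]=\sum_{x:\,x_j=1,\,x_{j+1}=0}\big[Z(x)-Z(x')\big]\big[B_{A'}f(c,x)-B_{A'}f(c,x')\big].$$

This is nonnegative by Lemma 3. Finitely many such replacements turn $A$ into $\{1,\dots,k\}$. ∎

*Proof of Theorem 1.* The function $(c,x)\mapsto g(c)$ belongs to $\mathcal C$. By backward induction with Lemmas 2 and 4, so do all the functions $U_t(\theta,\cdot,\cdot)$ and $W_t(\theta,\cdot,\cdot)$.

Fix a policy. Let $A_t$ be the set of list positions that it senses in slot $t$, and put $M_t=W_t(\Theta(t),C_{t-1},Y(t))$ and $f_t=U_t(\Theta(t),\cdot,\cdot)$. By (A1), the transition law is still $P$ when the channels are read in the order of the new list. Therefore, by Lemmas 5 and 6,

$$
\mathbb E[M_{t+1}\mid\mathcal F_t]=\sum_xZ_t(x)\,B_{A_t}f_t(C_{t-1},x)\le\sum_xZ_t(x)\,Bf_t(C_{t-1},x)=\mathbb E[M_t\mid\mathcal F_t].
$$

It follows that $\mathbb E^\pi[g(C_T)]=\mathbb E[M_{T+1}]\le\mathbb E[M_1]$. The right side does not depend on the policy, and equality holds at every step for $\pi^g$. Hence $\pi^g$ is optimal.

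Finally, under $\pi^g$ the law of $Y(t)$ given the user's own observations is an average of ordered laws, so it is ordered. Its marginal probabilities of state 1 are then nonincreasing along the list, so $\pi^g$ is myopic. ∎

### B. Special cases

**Case 1: Independent channels.** Let $P(x;y)=\prod_ip_{x_iy_i}$. Then (A1)–(A3) hold if

$$p_{11}\ge p_{01}\qquad\text{and}\qquad\epsilon\,p_{11}p_{00}\le p_{10}p_{01}.\tag{4}$$

Condition (A4) then holds for independent initial states with beliefs $p_{11}\ge\omega_1\ge\dots\ge\omega_N\ge p_{01}$. These are the conditions of [6], [7], with equality now allowed in the error bound. Theorem 1 strengthens their conclusion from the expectation to the stochastic order.

**Case 2: Common fading and mean-field interaction.** Let $|x|$ be the number of good channels, and let

$$P(\theta,x;\theta',y)=Q(\theta,|x|;\theta')\prod_ip^{(\theta,|x|,\theta')}_{x_iy_i}.$$

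The channel parameters may depend on the environment and on the current load, and the load may drive the environment. Conditions (A1)–(A3) hold if every parameter set satisfies (4).

**Case 3: Continuous-time occupancy.** Suppose that $(\Theta,X)$ is a finite continuous-time chain with generator $G$, sampled with slot length $s$.

**Proposition 1.** *Suppose that $G$ is invariant under permutations of the channels. Suppose also that any jump which makes one channel good and another bad exchanges the states of those two channels and changes nothing else. Then $P=e^{sG}$ satisfies (A1) and (A2) for every $s>0$.*

*Proof.* Let $\Lambda>0$ be at least twice the largest exit rate, and put $K=I+G/\Lambda$. This kernel satisfies (A1).

To check (A2) for $K$, take $x_i=y_i=1$ and $x_j=y_j=0$. By assumption, $K(\theta,x;\theta',y^{ij})=0$ unless $(\theta',y)=(\theta,x)$. In that case $K(\theta,x;\theta,x)\ge\frac12\ge K(\theta,x;\theta,x^{ij})$.

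Next, suppose that $K_1$ and $K_2$ satisfy (A1) and (A2). For the same $x,y$, the difference $K_1K_2(\theta,x;\theta',y)-K_1K_2(\theta,x;\theta',y^{ij})$ equals

$$\sum_{\eta}\ \sum_{z:\,z_i=1,\,z_j=0}\big[K_1(\theta,x;\eta,z)-K_1(\theta,x;\eta,z^{ij})\big]\big[K_2(\eta,z;\theta',y)-K_2(\eta,z;\theta',y^{ij})\big]\ge0.$$

So every power of $K$ satisfies (A1) and (A2), and so does the mixture $e^{sG}=\sum_ne^{-\Lambda s}\frac{(\Lambda s)^n}{n!}K^n$. ∎

No monotonicity of the jump rates is required. Proposition 1 covers the following models:

- An Erlang or Engset loss system that assigns calls to uniformly chosen idle channels. Batch arrivals, Markov-modulated arrivals and a finite waiting room are allowed.
- Interferers that hop at exponential times to uniformly chosen idle channels.
- Contagion or congestion in which the rates of each channel are arbitrary functions of $|x|$.

In each of them, $\pi^g$ is optimal from a permutation-invariant initial law under perfect sensing. If $G$ is irreducible, all entries of $P$ are positive, so (A3) also holds on a nontrivial interval of values of $\epsilon$.

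### C. A numerical example

Take $N=3$, $k=1$ and $\epsilon=0$. Exactly one channel is good, and it is uniformly distributed at the start. In each slot the good state stays in place with probability $0.6$ and moves to each other channel with probability $0.2$. Conditions (A1)–(A4) hold.

Each channel by itself is a Markov chain with $p_{11}=0.6$ and $p_{01}=0.2$, but the usual belief update is invalid. For example, after NACKs on channels 1 and 2, the probability that channel 3 is good in slot 2 rises from $0.4$ to $2/3$, although it has never been sensed.

The expected rewards of $\pi^g$ in the first three slots are $1/3$, $7/15$ and $13/25$, so the optimal value of $\mathbb E[C_3]$ is $1.32$. For independent channels with the same marginal chains it is $811/675\approx1.20$. Dependence changes the beliefs and the value, but the optimal policy is the same.

## IV. Infinite Horizon

Since one policy is optimal for all horizons at once, no condition on the discount factor is needed.

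**Corollary 1.** *Under (A1)–(A4), the policy $\pi^g$:*

1. *maximizes $\mathbb E\sum_t\gamma_tR_t$ for every summable nonincreasing sequence $\gamma_t\ge0$, which includes geometric discounting and finite horizons;*
2. *maximizes the average reward $\liminf_T\mathbb E[C_T]/T$;*
3. *stochastically minimizes the time needed to deliver $n$ packets, for every $n$.*

*Proof.* Theorem 1 with $g(c)=\min(c,kT)$ shows that $\pi^g$ maximizes $\mathbb E[C_T]$ for each $T$. This gives the second claim. The first follows from $\sum_t\gamma_tR_t=\sum_T(\gamma_T-\gamma_{T+1})C_T$. For the third, $n$ packets are delivered by slot $T$ exactly when $C_T\ge n$. ∎

## V. Two-Sided Errors

Suppose now that a transmission may also succeed on a bad channel. A sensed channel returns an ACK with probability $q_1$ when good and $q_0$ when bad, where $0\le q_0<q_1\le1$.

**Theorem 2.** *Let $k=1$, and suppose that (A1)–(A4) hold with $\epsilon=(1-q_1)/(1-q_0)$. Then the conclusions of Theorem 1 and Corollary 1 hold.*

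*Proof.* Declare each slot *free* with probability $q_0$, independently of everything else. A free slot gives an ACK. In any other slot, use the observation model of Section II. This produces the correct law because $q_0+(1-q_0)\bar\epsilon=q_1$.

Tell the user after each slot whether it was free. This can only enlarge the set of policies. Leave the list unchanged in a free slot, and apply (1) otherwise. The operator $B_A$ is then replaced by

$$\tilde B_Af(c,x)=q_0f(c+1,x)+(1-q_0)B_Af(c,x).$$

The cone $\mathcal C$ is closed under the shift $c\mapsto c+1$, so Lemma 4 still holds. Lemma 6 holds because the added term does not depend on $A$. Lemma 5 holds because a free slot reveals nothing about the channels.

The proof of Theorem 1 now shows that sensing the head of the list is optimal. For $k=1$, an ACK at the head leaves the list unchanged whether or not the slot was free. So this policy is $\pi^g$, and it does not use the extra information. ∎

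When $q_1=1$ we have $\epsilon=0$, so Theorem 2 applies for every $q_0<1$.

## VI. Discussion

It is not enough that each channel be positively correlated in time. Take $N=2$, $k=1$ and $\epsilon=0$. Let the states $00$ and $11$ be absorbing, with initial probability $0.4$ each. Let $10$ and $01$ alternate, with initial probability $0.1$ each. Each channel then repeats its state with probability $0.8$. Yet over two slots $\pi^g$ earns $0.9$, while switching on an ACK and staying on a NACK earns $1.1$.

The next result shows how far the conditions are necessary.

**Proposition 2.** *(i) Let $\epsilon=0$ and $k=N-1$, let the environment be trivial, and assume (A1). Suppose that $\pi^g$ stochastically maximizes $C_2$ for every ordered initial law. Then for all $x$ with $x_i=1$, $x_j=0$ and all $r$,*

$$\sum_{y:\ y_i=1,\ y_j=0,\ |y|=r}\big[P(x;y)-P(x;y^{ij})\big]\ge0.\tag{5}$$

*For $N\le3$, this is exactly (A2).*

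*(ii) Let $k=1$, and let the channels be independent with $0<p_{01}<p_{11}<1$. If $\epsilon p_{11}p_{00}>p_{10}p_{01}$, then $\pi^g$ fails to maximize $\mathbb E[C_3]$ for some permutation-invariant initial law.*

*Proof.* (i) By (A1) it suffices to take $x=1^m0^{N-m}$ with $1\le m<N$, and one pair $i,j$. Start from the point mass at $x$, which is ordered. The policy $\pi^g$ earns $m$ in slot 1, and in slot 2 it omits a channel $j$ with $x_j=0$. Compare it with the policy that omits $i=1$ instead. The difference between their values of $\mathbb P(C_2\ge m+r)$ is the sum in (5). For $N\le3$ that sum has at most one term.

(ii) Put $\tau(\omega)=p_{01}+(p_{11}-p_{01})\omega$, and let the initial states be independent with common belief $\omega>0$. With positive probability, channel 1 returns an ACK and then a NACK. Its posterior probability of being good in slot 2 is then $\epsilon p_{11}/(\epsilon p_{11}+p_{10})$, which exceeds $p_{01}$ by hypothesis. For small $\omega$ it also exceeds $\tau(\omega)$, the corresponding probability for every other channel. As $\tau$ is strictly increasing, staying on channel 1 in slot 3 is strictly better than switching. ∎

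Our results do not cover asymmetric dependence, such as correlation only between adjacent channels. They also leave open whether the myopic policy remains optimal when (A3) fails, in which case it need not be round robin.

## VII. Conclusion

We have solved the multichannel sensing problem for symmetric, persistent correlated channels under a bound on the false alarm probability. The round robin policy known from the independent case is myopic and stochastically maximizes the number of successes, for any number of channels, any number sensed and any horizon. It needs no knowledge of the dependence, and observing the common environment would not improve on it.

## Appendix

In Appendices A and B, we compare words that share most of their sensed letters. The outcomes on the shared letters have the same law in each word, so we fix them and argue conditionally. We write $n$ for the number of ACKs among the fixed outcomes and put $c'=c+n$.

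### A. Proof of Lemma 3

Fix the outcomes at all sensed positions other than $j$. Let $u$ and $v$ be the unsensed subwords before $j$ and after $j+1$. Let $\alpha$ and $\beta$ be the NACKed subwords before $j$ and after $j+1$. Then

$$
\begin{aligned}
B_Af(c,x)&=\bar\epsilon f(c'+1,\,1^{n+1}u0v\alpha\beta)+\epsilon f(c',\,1^nu0v\alpha1\beta),\\
B_Af(c,x^{j,j+1})&=f(c',\,1^nu1v\alpha0\beta).
\end{aligned}
$$

By Lemma 1(i), $f(c'+1,1^{n+1}u0v\alpha\beta)\ge f(c'+1,1^nu10v\alpha\beta)$. The claim now follows from Lemma 1(iii), with prefix $1^nu$, middle word $v\alpha$ and suffix $\beta$. ∎

### B. Proof of Lemma 4

Boundedness and (C0) are immediate.

**Inequality (C1).** Let the exchanged letters be at positions $j$ and $j+1$.

- If $j>k$, neither is sensed. They remain adjacent in the rearranged word, and (C1) for $f$ applies.
- If $j=k$, the claim is Lemma 3.
- If $j<k$, both are sensed. Give the letter 1 the same outcome in both words. After an ACK the rearranged words coincide. After a NACK they differ by an adjacent $10$ versus $01$, and (C1) applies.

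**Inequality (C2).** Write $v=uaw$ with $|u|=k-1$. Fix the outcomes on $u$, with NACKed subword $\alpha$. Then

$$Bf(c+1,0uaw)=f(c'+1,\,1^naw0\alpha).$$

Now consider $Bf(c,uaw0)$. If $a$ is ACKed, then $a=1$ and we obtain the same value. If $a$ is NACKed, we obtain $f(c',1^nw0\alpha a)$, which is no larger by Lemma 1(ii).

**Inequality (C3).** Put $x^1=u10v$, $x^2=u0v1$ and $x^3=u1v0$. We must show that

$$\bar\epsilon\,Bf(c+1,x^1)+\epsilon\,Bf(c,x^2)\ge Bf(c,x^3).\tag{6}$$

**Case 1: $|u|\ge k$.** Write $u=u_1u_2$ with $|u_1|=k$. Fix the outcomes on $u_1$, with NACKed subword $\alpha$. The three rearranged words are

$$1^nu_2\,10v\alpha,\qquad 1^nu_2\,0v1\alpha,\qquad 1^nu_2\,1v0\alpha,$$

so (6) follows from Lemma 1(iii).

**Case 2: $|u|<k$.** The 1 at position $|u|+1$ of $x^3$ is sensed. Write

$$Bf(c,x^3)=\bar\epsilon F^++\epsilon F^-,$$

where $F^+$ and $F^-$ are the values when this letter is ACKed and NACKed. It suffices to prove that $Bf(c,x^2)\ge F^-$ and $Bf(c+1,x^1)\ge F^+$.

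The words $x^2$ and $x^3$ differ only at position $|u|+1$, which is sensed, and at position $N$, which is not. Fix all other outcomes. For suitable words $w,\alpha,\beta$,

$$Bf(c,x^2)=f(c',1^nw1\alpha0\beta)\ge f(c',1^nw0\alpha1\beta)=F^-,$$

by Lemma 1(i). It remains to prove that $Bf(c+1,x^1)\ge F^+$.

**Case 2a: $|u|=k-1$.** Fix the outcomes on $u$, with NACKed subword $\alpha$. By (C3) and then Lemma 1(i),

$$
\begin{aligned}
Bf(c+1,x^1)&=\bar\epsilon f(c'+2,\,1^n10v\alpha)+\epsilon f(c'+1,\,1^n0v\alpha1)\\
&\ge f(c'+1,\,1^n1v\alpha0)\\
&\ge f(c'+1,\,1^{n+1}v0\alpha)=F^+.
\end{aligned}
$$

**Case 2b: $|u|\le k-2$.** Write $v=v_1av_2$ with $|v_1|=k-2-|u|$, which is possible because $k<N$. The sensed part of $x^1$ is $u10v_1$, and that of $x^3$ is $u1v_1a$. Fix the outcomes on $u$ and $v_1$, with NACKed subwords $\alpha$ and $\beta$. Then

$$Bf(c+1,x^1)=\bar\epsilon f(c'+2,\,1^n1av_2\alpha0\beta)+\epsilon f(c'+1,\,1^nav_2\alpha10\beta).\tag{7}$$

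If $a=1$, then

$$F^+=\bar\epsilon f(c'+2,\,1^{n+2}v_2\,0\alpha\beta)+\epsilon f(c'+1,\,1^{n+1}v_2\,0\alpha\beta1).$$

In the first word, move the displayed 0 right past $\alpha$. In the second, move the last 1 left past $\beta$, and then move the displayed 0 right past $\alpha1$. This produces the two words in (7), so $Bf(c+1,x^1)\ge F^+$ by Lemma 1(i).

If $a=0$, then $F^+=f(c'+1,1^{n+1}v_2\,0\alpha\beta0)$. Put $w=v_2\alpha0\beta$. In the second word of (7), move the 1 that follows $\alpha$ to the end. By Lemma 1(i), (C3), and Lemma 1(i) again,

$$
\begin{aligned}
Bf(c+1,x^1)&\ge\bar\epsilon f(c'+2,\,1^n10w)+\epsilon f(c'+1,\,1^n0w1)\\
&\ge f(c'+1,\,1^n1w0)\ \ge\ F^+.
\end{aligned}
$$

This proves (6) in all cases. ∎

### C. Proof of Lemma 5

We use induction on $t$. The case $t=1$ is (A4). Suppose that $Z_t$ is ordered and balanced.

**Observation step.** Suppose that the positions in $A$ are sensed and those in $S\subseteq A$ are ACKed. The posterior law is proportional to $Z_t(x)\ell(x)$, where

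$$\ell(x)=\prod_{i\in S}\bar\epsilon x_i\prod_{i\in A\setminus S}(1-\bar\epsilon x_i).$$

Let position $i$ precede position $j$ after rearrangement (1), and let $x_i=1$ and $x_j=0$. We claim that

$$Z_t(x)\ell(x)\ge Z_t(x^{ij})\ell(x^{ij}).$$

There are three possibilities.

- If $i\in S$, then $\ell(x^{ij})=0$.
- If both positions are unsensed or both are NACKed, then $i<j$ and $\ell(x^{ij})=\ell(x)$. The claim holds because $Z_t$ is ordered.
- If $i$ is unsensed and $j$ is NACKed, then $\ell(x^{ij})=\epsilon\,\ell(x)$. The claim holds because $Z_t$ is balanced.

Hence the posterior law $Z$, read in the order of the new list, is ordered.

**Transition step.** Let $\theta=\Theta(t)$ and $\theta'=\Theta(t+1)$, and abbreviate $K(x;y)=P(\theta,x;\theta',y)$. By (A1), $Z_{t+1}$ is proportional to

$$Z'(y)=\sum_xZ(x)K(x;y).$$

This function is balanced, since each $K(x;\cdot)$ is balanced by (A3).

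Now let $i<j$, $y_i=1$ and $y_j=0$. By (A1), the difference $K(x;y)-K(x;y^{ij})$ vanishes when $x_i=x_j$, and changes sign when $x$ is replaced by $x^{ij}$. Therefore

$$Z'(y)-Z'(y^{ij})=\sum_{x:\,x_i=1,\,x_j=0}\big[Z(x)-Z(x^{ij})\big]\big[K(x;y)-K(x;y^{ij})\big].$$

This is nonnegative because $Z$ is ordered and (A2) holds. So $Z_{t+1}$ is ordered. ∎

## References

[1] Q. Zhao, L. Tong, A. Swami and Y. Chen, "Decentralized cognitive MAC for opportunistic spectrum access in ad hoc networks: A POMDP framework," *IEEE J. Sel. Areas Commun.*, vol. 25, no. 3, 2007.

[2] Q. Zhao, B. Krishnamachari and K. Liu, "On myopic sensing for multi-channel opportunistic access: Structure, optimality, and performance," *IEEE Trans. Wireless Commun.*, vol. 7, no. 12, 2008.

[3] S. H. A. Ahmad, M. Liu, T. Javidi, Q. Zhao and B. Krishnamachari, "Optimality of myopic sensing in multichannel opportunistic access," *IEEE Trans. Inf. Theory*, vol. 55, no. 9, 2009.

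[4] S. H. A. Ahmad and M. Liu, "Multi-channel opportunistic access: A case of restless bandits with multiple plays," in *Proc. Allerton Conf.*, 2009.

[5] Y. Liu, M. Liu and S. H. A. Ahmad, "Sufficient conditions on the optimality of myopic sensing in opportunistic channel access: A unifying framework," arXiv:1309.3692, 2013.

[6] Q. Zhao and B. Krishnamachari, "Structure and optimality of the myopic policy in opportunistic access with noisy observations," arXiv:0802.1379, 2008.

[7] K. Wang, L. Chen, Q. Liu and K. Al Agha, "On optimality of myopic sensing policy with imperfect sensing in multi-channel opportunistic access," arXiv:1202.0477, 2012.

[8] Y. Ouyang and D. Teneketzis, "On the optimality of myopic sensing in multi-state channels," arXiv:1305.6993, 2013.

[9] S. Wang, H. Liu, P. H. Gomes and B. Krishnamachari, "Deep reinforcement learning for dynamic multichannel access in wireless networks," arXiv:1802.06958, 2018.

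[10] J. Niño-Mora, "Markovian restless bandits and index policies: A review," arXiv:2601.13045.

[11] D. Feldman, "Contributions to the 'two-armed bandit' problem," *Ann. Math. Statist.*, vol. 33, no. 3, 1962.

[12] L. Rodman, "On the many-armed bandit problem," *Ann. Probab.*, vol. 6, no. 3, 1978.

[13] M. Hollander, F. Proschan and J. Sethuraman, "Functions decreasing in transposition and their applications in ranking problems," *Ann. Statist.*, vol. 5, no. 4, 1977.
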